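\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\x}{\underline x}

\begin{document}
\title{A Short Proof of the Parametric Decomposition Theorem for
Sequentially Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\q=(x_1,\ldots,x_d)$ be generated by a good system of parameters of a
finitely generated module $M$ over a Noetherian local ring. Cuong and Truong
showed that $M$ is sequentially Cohen-Macaulay exactly when, for every $n$,
$\q^nM$ is the intersection of the submodules
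$(x_1^{\alpha_1},\ldots,x_d^{\alpha_d})M$ with $\alpha_i\geqslant1$ and
$\sum\alpha_i=d+n-1$. We give a short proof, using only textbook facts, in which
both implications come from one remark on monomials of equal degree. The proof
also shows that it is enough to assume the equality for large $n$.
\end{abstract}

\section{Introduction}
Let $(R,\m)$ be a commutative Noetherian local ring and $M$ a finitely generated
$R$-module of dimension $d$. We take $d\geqslant1$, since otherwise there are no
parameters. Given a system of parameters $\x=x_1,\ldots,x_d$ of $M$, write
$\q=(x_1,\ldots,x_d)$, $\q(\alpha)=(x_1^{\alpha_1},\ldots,x_d^{\alpha_d})$ and
$$\Lambda_{d,n}=\{\alpha\in\mathbb Z_{\geqslant1}^d\mid
\alpha_1+\ldots+\alpha_d=d+n-1\}.$$
The {\it property of parametric decomposition} for $\x$ is the requirement that
\begin{equation}\label{pd}
\q^nM=\bigcap_{\alpha\in\Lambda_{d,n}}\q(\alpha)M
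\end{equation}
for every $n\geqslant1$. For regular sequences in a ring this identity is due to
Heinzer, Ratliff and Shah \cite[Theorem 2.4]{HRS}. Goto and Shimoda obtained a
converse for sequences of non-zerodivisors \cite{GS1}, and determined the rings
of dimension at least two in which it holds for all systems of parameters
\cite{GS2}.

Cuong and Truong \cite{CT} then related \eqref{pd} to the {\it dimension
filtration} $H^0_\m(M)=D_0\subset D_1\subset\ldots\subset D_t=M$, in which each
term is the largest submodule of the next one having smaller dimension. Put
$d_0=0$ and $d_i=\dim D_i$ for $i\geqslant1$. One calls $M$ {\it sequentially
Cohen-Macaulay} when $D_1/D_0,\ldots,D_t/D_{t-1}$ are Cohen-Macaulay. Following
\cite{CC}, one calls $\x$ {\it good} when $D_i\cap(x_{d_i+1},\ldots,x_d)M=0$ for
$0\leqslant i<t$. Our aim is a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{CT}}]\label{main}
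These three conditions on $M$ are equivalent:

\noindent (i) $M$ is sequentially Cohen-Macaulay.

\noindent (ii) Equality \eqref{pd} holds for all $n\geqslant1$ whenever $\x$ is
good.

\noindent (iii) For some good $\x$, equality \eqref{pd} holds for all
$n\geqslant1$.
\end{theorem}

The same argument gives a little more.

\begin{cor}\label{large}
If some good system of parameters satisfies \eqref{pd} for all sufficiently
large $n$, then $M$ is sequentially Cohen-Macaulay.
\end{cor}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{CT}.
There, (i)$\Rightarrow$(ii) is reduced to the module version of the
Heinzer-Ratliff-Shah theorem. The converse starts from module versions of two
results of \cite{GS1}, one of which passes \eqref{pd} to subsequences. It
continues with Krull's intersection theorem, the stabilization of colon
submodules and Nakayama's lemma \cite[Lemmas 3.2--3.4]{CT}.

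From that proof we keep the idea of raising the order of an element step by step
and then applying Krull's theorem. The difference is that we treat
$\sum x^\beta a_\beta$ one term at a time (Lemma \ref{term}). This gives at once
the exact formula $uM\cap IM=uIM$, where $u$ is a monomial in some of the
parameters and $I$ is generated by others. It replaces the chain of lemmas just
described, and no subsequences or stable colon submodules are needed. The same
remark proves (i)$\Rightarrow$(ii), so nothing is quoted from
\cite{CT,GS1,GS2,HRS}.

Section 2 expresses the sequentially Cohen-Macaulay property in terms of regular
sequences. The theorem and its corollary are proved in Section 3.

\section{Preliminaries}
We use the following standard facts on finitely generated $R$-modules (see
\cite[\S\S1.1, 1.2, 2.1]{BH}). A regular sequence in $\m$ stays regular if its
members are permuted or replaced by positive powers. A system of parameters of a
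Cohen-Macaulay module is a regular sequence on it. If $0\to A\to B\to C\to0$ is
exact and $\depth C\geqslant j$, then $\depth A\geqslant j$ if and only if
$\depth B\geqslant j$; here $\depth0=\infty$. For
$\beta\in\mathbb Z_{\geqslant0}^d$ we write
$x^\beta=x_1^{\beta_1}\cdots x_d^{\beta_d}$ and $|\beta|=\sum\beta_i$. Such
vectors are compared componentwise.

As in Schenzel \cite{Sch}, let $F_j$ be the largest submodule of $M$ of dimension
at most $j$. Thus $F_j=D_i$ for $d_i\leqslant j<d_{i+1}$, and $F_d=M$. In this
notation $M$ is sequentially Cohen-Macaulay if and only if
$\depth F_j/F_{j-1}\geqslant j$ for $1\leqslant j\leqslant d$, and $\x$ is good if
and only if
\begin{equation}\label{good}
F_{j-1}\cap(x_j,\ldots,x_d)M=0\qquad(1\leqslant j\leqslant d).
\end{equation}
Note that \eqref{good} forces $(x_j,\ldots,x_d)F_{j-1}=0$.

Good systems of parameters exist \cite{CC}. Indeed, by the Artin-Rees lemma some
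power $\fa_j$ of $\Ann F_{j-1}$ satisfies $F_{j-1}\cap\fa_jM=0$. No prime $\p$
with $\dim R/\p=j$ contains $\m\fa_1\cdots\fa_j$. So prime avoidance provides,
for $j=d,\ldots,1$ in turn, an element $x_j\in\m\fa_1\cdots\fa_j$ with
$\dim M/(x_j,\ldots,x_d)M=j-1$, and then \eqref{good} holds.

In the next two lemmas $\x$ is a good system of parameters. The first is a
variant of \cite[Lemma 2.1]{CT}. The ``only if'' part of the second is close to
\cite[Lemma 6.4]{CC2}.

\begin{lem}\label{ann}
If $j$ is the largest index with $\beta_j>0$, then $0:_Mx^\beta=F_{j-1}$.
\end{lem}
\begin{proof}
The module $K=0:_Mx^\beta$ contains $F_{j-1}$, so we must show that $r=\dim K<j$.
Suppose $r\geqslant j$, and take $\p\in\Supp K$ with $\dim R/\p=r$. Then $\p$
contains $x_{r+1},\ldots,x_d$, because $K\subseteq F_r$. It also contains one of
$x_1,\ldots,x_j$, because $x^\beta\in\p$. Hence the $\m/\p$-primary ideal
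$(\q+\p)/\p$ is generated by $r-1$ elements, which contradicts $\dim R/\p=r$.
\end{proof}

\begin{lem}\label{crit}
Put $N_j=M/(F_{j-1}+(x_{j+1},\ldots,x_d)M)$. Then $M$ is sequentially
Cohen-Macaulay if and only if $x_1,\ldots,x_j$ is $N_j$-regular for every
$j=1,\ldots,d$.
\end{lem}
\begin{proof}
The module $N_j$ is nonzero and $N_j/(x_1,\ldots,x_j)N_j$ has finite length. So
$x_1,\ldots,x_j$ is $N_j$-regular exactly when $\depth N_j\geqslant j$. We have
$N_d=F_d/F_{d-1}$, and for $j<d$ the natural sequence
$$0\to F_j/F_{j-1}\to N_j\to N_{j+1}/x_{j+1}N_{j+1}\to0$$
is exact, since $F_j\cap(x_{j+1},\ldots,x_d)M=0$. If $x_1,\ldots,x_{j+1}$ is
$N_{j+1}$-regular, the right-hand module has depth at least $j$. In that case
$\depth N_j\geqslant j$ if and only if $\depth F_j/F_{j-1}\geqslant j$. Both
implications now follow by descending induction on $j$.
\end{proof}

We also recall the familiar cancellation rule for regular sequences.

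\begin{lem}\label{cancel}
Let $y_1,\ldots,y_s\in\m$ be a regular sequence on a finitely generated module
$N$, and let $a\in N$. If $y^\beta a\in(y_1^{\beta_1+1},\ldots,y_s^{\beta_s+1})N$,
then $a\in(y_1,\ldots,y_s)N$.
\end{lem}
\begin{proof}
If $\beta_i>0$, we may cancel $y_i$, which is a non-zerodivisor on
$N/(y_k^{\beta_k+1}\mid k\neq i)N$. This gives the hypothesis with $\beta_i$
lowered by one. Repeat until $\beta=0$.
\end{proof}

\section{Proof of Theorem 1.1}
For a system of parameters $\x$ and $n\geqslant0$, set
$$Q_\beta=(x_1^{\beta_1+1},\ldots,x_d^{\beta_d+1})M,\qquad
P_n=\bigcap_{|\beta|=n}Q_\beta .$$
Parametric decomposition says that $P_n=\q^{n+1}M$ for all $n\geqslant0$. Clearly
\begin{equation}\label{mono}
x^\gamma M\subseteq Q_\beta\quad\text{unless }\gamma\leqslant\beta .
\end{equation}
In particular, $\q^{n+1}M\subseteq P_n$ always holds. Both directions of the
theorem rest on the following remark.

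\begin{lem}\label{term}
Let $z=\sum_{|\gamma|=n}x^\gamma a_\gamma$ with $a_\gamma\in M$, and let
$|\beta|=n$. If $z\in Q_\beta$, then $x^\beta a_\beta\in P_n$.
\end{lem}
\begin{proof}
Distinct vectors of degree $n$ are incomparable. So, by \eqref{mono}, all the
other terms of $z$ lie in $Q_\beta$, and hence $x^\beta a_\beta\in Q_\beta$. By
\eqref{mono} again, $x^\beta a_\beta\in Q_\gamma$ for every $\gamma\neq\beta$ of
degree $n$.
\end{proof}

\begin{lem}\label{meet}
Let $u=x^\gamma$ and $I=(x_k\mid k\in S)$, where $\gamma_k=0$ for all $k\in S$.
If $P_n=\q^{n+1}M$ for all $n\geqslant|\gamma|$, then $uM\cap IM=uIM$.
\end{lem}
\begin{proof}
The module $L=uM\cap IM$ contains $uIM$. By Krull's intersection theorem for
$M/uIM$, it suffices to show that $L\subseteq uIM+\q^nM$ for all
$n\geqslant|\gamma|$. This is clear for $n=|\gamma|$. Assume it for $n$, and let
$z\in L$. After subtracting an element of $uIM$, we may write
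$z=\sum_{|\beta|=n}x^\beta a_\beta$.

Consider one term. If $\beta\geqslant\gamma$ and $\beta_k>0$ for some $k\in S$,
then $x^\beta a_\beta\in uIM$. Otherwise $Q_\beta$ contains $uM$ or $IM$, and
therefore contains $z$. Lemma \ref{term} then gives
$x^\beta a_\beta\in P_n=\q^{n+1}M$. Thus $z\in uIM+\q^{n+1}M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\Rightarrow(ii)$. Let $\x$ be good. We show $P_n=\q^{n+1}M$ by induction on
$n$, starting from $P_0=\q M$. Let $n\geqslant1$ and $z\in P_n$. The modules
$Q_\beta$ decrease as $\beta$ increases, so $z\in P_{n-1}=\q^nM$. Write
$z=\sum_{|\beta|=n}x^\beta a_\beta$. Fix $\beta$, and let $j$ be the largest index
with $\beta_j>0$. By Lemma \ref{term}, $x^\beta a_\beta\in Q_\beta$, so its image
in $N_j$ lies in $(x_1^{\beta_1+1},\ldots,x_j^{\beta_j+1})N_j$. Lemmas \ref{crit}
and \ref{cancel} give $a_\beta\in\q M+F_{j-1}$. Since $x_jF_{j-1}=0$, we get
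$x^\beta a_\beta\in\q^{n+1}M$. Hence $z\in\q^{n+1}M$.

\smallskip\noindent
$(ii)\Rightarrow(iii)$ holds because good systems of parameters exist.

\smallskip\noindent
$(iii)\Rightarrow(i)$. Let $\x$ be as in (iii), and let
$1\leqslant i\leqslant j\leqslant d$. Put
$$u=x_ix_j,\qquad I=(x_1,\ldots,x_{i-1},x_{j+1},\ldots,x_d).$$
By Lemma \ref{crit}, it is enough to show that $x_i$ is a non-zerodivisor on
$N_j/(x_1,\ldots,x_{i-1})N_j=M/(IM+F_{j-1})$. Suppose $x_ia\in IM+F_{j-1}$.
Multiplying by $x_j$, which kills $F_{j-1}$, we obtain $ua\in uM\cap IM=uIM$ by
Lemma \ref{meet}. Therefore $a\in IM+(0:_Mu)=IM+F_{j-1}$ by Lemma \ref{ann}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Choose $c\geqslant1$ with $P_n=\q^{n+1}M$ for all $n\geqslant c$. In the proof of
$(iii)\Rightarrow(i)$, take $u=x_ix_j^c$ and multiply by $x_j^c$ instead of $x_j$.
Lemmas \ref{ann} and \ref{meet} apply to this $u$, so the argument is unchanged.
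\end{proof}

\end{document}
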